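\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[british]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn*}{Definition}
\newtheorem*{notation*}{Notation}
\newtheorem*{rmk*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Surgeries Below the Cabling Slope on Iterated Torus Knots Bounding Rational Homology 4-Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokteva determined when the $n$-surgery on an algebraic knot $T(a,b;p,q)$ with $b\equiv1 \pmod a$ and $q\equiv\pm1\pmod p$ bounds a rational homology ball, provided that $n\ge pq+2$. We complete this classification to all positive integers $n$. For $0<n\le pq-12$ we also remove both congruence conditions.
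\end{abstract}

\tableofcontents

\section{Introduction}

\begin{dfn*}
A \textbf{rational homology 4-ball} is a compact oriented smooth 4-manifold with the rational homology of a point. We say that a 3-manifold \textbf{bounds} if it is the boundary of one.
\end{dfn*}

Casson asked which rational homology 3-spheres bound. Lisca \cite{Lis} gave the answer for lens spaces, using Donaldson's theorem in the following form: if $Y$ bounds and $Y=\partial X$ with $X$ definite, then the intersection lattice of $X$ embeds, up to sign, in $\Z^{b_2(X)}$. Aceto, Golla, Larson and Lecuona \cite{AG,GALL} gave the answer for positive integral surgeries on positive torus knots. Lokteva \cite{Lok} then turned to cables of torus knots.

\begin{dfn*}
Let $2\le a<b$ and $p\ge2$, with $\gcd(a,b)=\gcd(p,q)=1$. The knot $T(a,b;p,q)$ is the cable of $T(a,b)$ that winds $p$ times longitudinally and $q$ times meridionally. It is \textbf{algebraic} if $q>pab$. Its \textbf{cabling slope} is $pq$.
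\end{dfn*}

The main theorem of \cite{Lok} is the part $n\ge pq+2$ of Theorem \ref{main} below, where only the second half of family (A) occurs. Lokteva suggested that the smaller slopes, which her plumbings do not reach, are the likeliest to bound. Our first theorem covers all positive slopes and bears this out.

\begin{thm}\label{main}
Let $T(a,b;p,q)$ be algebraic, with $b\equiv1\pmod a$ and $q\equiv\pm1\pmod p$, and let $n$ be any positive integer. Then $S^3_n(T(a,b;p,q))$ bounds if and only if $(a,b;p,q;n)$ is one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $(a,b;p,pn'+1;p^2n')$, where $(a,b;n')$ is $(a,a+1;(a+1)^2)$, $(2,7;16)$, $(4,9;36)$ or $(4,25;100)$; or $(a,b;p,pn'-1;p^2n')$, where $(a,b;n')$ is one of the first two of these.
\item $(p-1,p;\,p,p^3\pm2p+1;\,(p^2\pm1)^2)$.
\item $(p-2,p-1;\,p,p^3-2p^2+3p-1;\,(p^2-p+1)^2)$ or\\ $(p,p+1;\,p,p^3+2p^2-p-1;\,(p^2+p-1)^2)$.
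\item $(a,b;2,\frac{u^2+1}2;u^2)$ or $(a,b;4,u^2;4u^2)$, where $(a,b,u)$ is one of
\[(a,a+1,2a+1),\ (a,4a+1,4a+1),\ (2,5,7),\ (3,10,11),\ (5,11,15),\ (5,31,25).\]
\item $(2,5;3,34;100)$, $(2,5;3,41;121)$, $(2,5;4,57;225)$, $(3,7;3,65;196)$ or\\ $(3,19;5,289;1444)$.
\end{enumerate}
\end{thm}

Beyond a fixed distance below the cabling slope, no congruence is needed.

\begin{thm}\label{far}
Let $T(a,b;p,q)$ be any algebraic knot. Suppose that $0<n\le pq-12$, or that $q\equiv\pm1\pmod p$ and $0<n\le pq-4$. Then $S^3_n(T(a,b;p,q))$ bounds if and only if $(a,b;p,q;n)$ belongs to \textup{(B)}, to \textup{(C)}, or to one of the following families.
\begin{enumerate}
\item[\textup{(A$'$)}] $(a,b;p,pn'+1;p^2n')$, where $S^3_{n'}(T(a,b))$ bounds. These triples $(a,b;n')$ are listed in \cite[Theorem 1.1]{GALL}.
\item[\textup{(F)}] $\big(a,p;\,p,\frac14(p^3\pm2p+1);\,\frac14(p^2\pm1)^2\big)$, where $p=4a+1$.
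\end{enumerate}
\end{thm}

\begin{rmk*}
One would like a single classification with no congruences and no restriction on $n>0$. We do not achieve this: when $q\not\equiv\pm1\pmod p$ we classify nothing above $pq-12$, and when only the congruence on $b$ fails, nothing above $pq-4$.
\end{rmk*}

Several of the balls were known. Families (A) and (A$'$) come from \cite[Theorem 1.3]{GALL}. The upper signs in (B) and (F) come from plane curves of Tono, and $(5,31;4,625;2500)$ from a curve of Kashiwara; see Bodn\'ar's classification \cite{Bod}. All of (D) except $(2,5,7)$, and the last two members of (E), reduce to \cite{Lis,Lec}.

The closest earlier obstruction is due to Liu \cite{Liu}. He solved equation \eqref{sdp} below when $s=0$, that is, when the knot satisfies the degree--genus formula of a plane curve. Two of his solutions, $(2,7;4,73;289)$ and $(2,3;6,67;400)$, come from no complex curve \cite{Bod}. Theorem \ref{main} shows that they do not bound smoothly either, although their correction terms give no obstruction.

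\subsection{Outline of Paper}
Section \ref{prelim} collects the obstructions. In Section \ref{plumb} we describe a positive definite filling with one knotted handle, and construct the balls. In Section \ref{latt} lattice embeddings determine $pq-n$ in terms of $p$. Section \ref{comp} determines $(a,b)$ and finishes the proofs.

\section{Preliminaries on Obstructions}\label{prelim}

\begin{notation*}
Throughout, $K=T(a,b;p,q)$ is algebraic of genus $g$, and
\[J=T(a,b),\qquad Y=S^3_n(K),\qquad \nu=pq-n,\qquad F=ab-a-b.\]
Thus $2g=pF+(p-1)q+1$. If $Y$ bounds, then $n=m^2$ for some $m>0$, and we put $s=g-\frac12(m-1)(m-2)$. Equivalently,
\begin{equation}\label{s}
2s=pF-q+3m+\nu-1 .
\end{equation}
We write $|v|$ for the Euclidean norm, $\|v\|$ for the $\ell^1$-norm, and $c^{[k]}$ for $k$ copies of $c$.
\end{notation*}

Our lattices are positive definite, and adjacent vertices have product $-1$. An embedding of mutually orthogonal 2-chains is \textbf{standard} if each chain has the form $(e_1-e_2,\dots,e_{k-1}-e_k)$ and different chains use different basis vectors. By \cite[Section 2]{Lok}, this fails only if two vertices map to $e_1-e_2$ and $\pm(e_1+e_2)$. These are then the ends of a chain of length three, or two chains of length one. A vector having odd product with exactly one of them rules this out.

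Let $\gamma_0<\gamma_1<\cdots$ be the elements of the semigroup $\langle a,b\rangle$. Let $R_J(y)$ and $R(y)$ count the elements $\le y$ of $\langle a,b\rangle$ and $\langle pa,pb,q\rangle$ respectively. Sorting by residues modulo $p$, and using the symmetry of $\langle a,b\rangle$, we have for integers $y$
\begin{equation}\label{layers}
R(y)=\sum_{c=0}^{p-1}R_J\Big(\frac{y-cq}p\Big),\qquad
R_J\Big(\frac yp\Big)=\Big\lfloor\frac yp\Big\rfloor+\frac{1-F}2+R_J\Big(\frac{pF-1-y}p\Big).
\end{equation}
By \cite{NW,BL}, the correction terms of positive integral surgeries on $K$ are
\begin{equation}\label{d}
4d(S^3_n(K),i)=\frac{(n-2i)^2}n-1-8R(g-1-i),\qquad |i|\le n/2 .
\end{equation}
If $Y$ bounds, at least $m$ of these vanish \cite{OS}. Vanishing forces $(n-2i)/m$ to be an odd integer, which happens for exactly $m$ values of $i$. Hence, as in \cite{AG,BL},
\begin{equation}\label{sdp}
R(jm+s)=\tfrac12(j+1)(j+2)\qquad(-1\le j\le m-2).
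\end{equation}
Taking $j=-1$ gives $s<m$, so $m\ge5$ because $g\ge8$. Taking $j=0$ gives $s\ge0$.

\begin{lem}\label{sample}
Suppose that $Y$ bounds. Let $0<l<p$, let $h$ be odd with $0<h<2m$, and put $y=\frac12(h-3)m+s$ and $w=\frac12(|hm+\nu-2lq|-3m-\nu)+s$. If $w<q$, then
\[R_J\Big(\frac wp\Big)=\frac{(h-2lm/p)^2-1}8+\frac{l^2\nu}{2p^2}-\frac{l(\nu+p-1)}{2p}+\sum_{c=0}^{l-1}\Big\{\frac{y-cq}p\Big\},\]
where braces denote fractional parts.
\end{lem}

\begin{proof}
By \eqref{s}, $w$ is the larger of $y-lq$ and $pF-1-y+(l-1)q$. Their sum is negative. Expand $R(y)$ by the first formula in \eqref{layers}, and apply the second to the terms with $c<l$. All the resulting values of $R_J$, except $R_J(w/p)$, have negative arguments. So
\[R(y)=R_J(w/p)+\sum_{c<l}\big(\lfloor(y-cq)/p\rfloor+(1-F)/2\big).\]
Now substitute $R(y)=(h^2-1)/8$, \eqref{s} and $pq=m^2+\nu$.
\end{proof}

The last obstruction is needed for two manifolds only. The argument is that of Fintushel--Stern, Mati\'c and Ruberman \cite{FS,Mat,Rub}. We count the reducibles with Donaldson's signs so as to allow 2-torsion in the ball.

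\begin{prop}\label{cg}
Suppose that $Y$ bounds. Let $0<k<m$ be coprime to $m$, and suppose that $\zeta=e^{2\pi ik/m}$ is not a root of the Alexander polynomial of $K$. Then the Levine--Tristram signature satisfies $|\sigma_K(\zeta)+2k(m-k)-1|=1$.
\end{prop}

\begin{proof}
Let $W$ be the ball. The character sending the meridian to $\zeta$ extends to a character $\chi$ of $H_1(W)$, and the number in question is $|b^+-b^-|$ for the homology of $W$ twisted by $\chi$; see \cite[Section 2]{AGL}. The twisted homology of $Y$ vanishes, so duality and the Euler characteristic give $b^++b^--2b_1=1$. If the statement fails, we may therefore orient $W$ so that $e=b_1-b^+\ge1$.

Give $W$ a cylindrical end. Consider the anti-self-dual connections on $\C_\chi\oplus\C$ with fixed determinant that decay to $\chi\oplus1$, modulo determinant one gauge transformations that decay to the identity. The limit is non-degenerate. These connections have zero energy, so they are flat and their moduli space is compact.

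The circle of diagonal matrices in $SU(2)/\{\pm1\}$ acts on this space, freely away from the fixed points. The fixed points have the form $\chi\lambda\oplus\lambda^{-1}$, with $\lambda$ a character of $H_1(W,Y)$, so they form a finite non-empty set. At each of them the diagonal part of the deformation complex is acyclic. The off-diagonal part has complex index $e$, because the twisted signature depends only on the boundary. Perturb equivariantly, remove neighbourhoods of the fixed points, and take the quotient. We obtain a compact $(2e-1)$-manifold with one boundary component $\C P^{e-1}$ for each fixed point. It carries a circle bundle that restricts to the Hopf bundles.

By \cite{Don}, this manifold can be oriented so that the component belonging to $\lambda$ has $(-1)^{c_1(\lambda)^2}$ times its complex orientation. That result concerns closed manifolds, and applies here by excision: $\chi$ extends to the double of $W$ by reflection, and $\lambda$ extends trivially. Since $c_1(\lambda)$ is torsion, all the signs agree. So the $(e-1)$st power of the Euler class is non-zero on the boundary, which is absurd.
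\end{proof}

\section{Plumbings and Balls Bounding Surgeries on Iterated Torus Knots}\label{plumb}

A chain \textbf{represents} the negative continued fraction of its weights. Two chains are \textbf{complementary} if the reciprocals of their fractions add up to 1. For $\nu\ge1$, consider the star with a centre of weight 2, a \textbf{tail} $2^{[\nu-1]}$, and two \textbf{legs}. The \textbf{long leg}, read from its outer vertex $x$, represents $q/p$. When $x$ is deleted, the two legs, read from the centre, are complementary of determinant $p$. Let $X$ be given by the Kirby diagram of this star, with the unknot $x$ replaced by $J$. For trivial $J$ this is the plumbing of \cite[Section 3]{GALL}.

\begin{prop}\label{X}
We have $\partial X=Y$, and $X$ is positive definite for $n>0$. The trace of the $pq$-surgery on $K$ embeds in $X$. Its generator $\omega$ is $px$ plus an integral combination of the other vertices of the long leg. It has product $\pm1$ with the centre, and is orthogonal to all other vertices except $x$.
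\end{prop}

\begin{proof}
Join the legs by a centre of weight 1, with no tail. Everything except $x$ blows down to a 0-framed meridian of $x$, so this diagram describes $S^3$. A meridian of the centre is the cable $K$, and its 0-framing is the cabling slope. So $Y$ is obtained by adding a leaf of weight $-\nu$. After $\nu-1$ blow-ups and one blow-down we get $X$. The legs and the tail are positive definite and the determinant is $n$, so $X$ is positive definite.

The long leg alone describes $S^3_{q/p}(J)$. There the cable $K$, with framing $pq$, bounds a meridian disc of the surgery torus. The 0-handle and a neighbourhood of this disc form the trace. The knot $K$ links $J$ exactly $q$ times and has zero linking with the rest of the long leg. Solving for $\omega$ gives the coefficient $p$ at $x$ and $\pm1$ next to the centre.
\end{proof}

Suppose that $Y$ bounds a ball $W$. By Donaldson's theorem \cite{Don}, the lattice of $X\cup-W$ is $\Z^N$, where $N=b_2(X)$. Let $\omega_i$ be the absolute values of the coordinates of $\omega$, and put $\Delta=\frac12(pq-\|\omega\|)-g$. The next lemma follows Greene \cite{Gre}.

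\begin{lem}\label{ineq}
If $k_i\ge0$ are integers with $k=\sum k_i(k_i+1)/2\le4$, then $p\gamma_k\ge\sum k_i\omega_i-\Delta$. In particular $\Delta\ge0$. Moreover, for any two coordinates $\omega_1,\omega_2$,
\begin{equation}\label{H}
\|\omega\|=3m+\nu-2-2(s+\Delta),\qquad \|\omega\|+2\omega_1+2\omega_2\le5m+\nu-2 .
\end{equation}
\end{lem}

\begin{proof}
Let $c$ have coordinates $\pm(2k_i+1)$, with the signs of $\omega$. Then $|c|^2=N+8k$, and $0\le c\cdot\omega\le pq+2k$ because $|c-2\omega|^2\ge N$. The reversed complement of the trace is a negative definite filling of $S^3_{pq}(K)$. The inequality $c_1^2+b_2\le4d$ of \cite{OS} and \eqref{d} give $R(g-1-i)\le k$, where $c\cdot\omega=pq-2i$. That is, $R(\sum k_i\omega_i-\Delta-1)\le k$. This proves the first claim. As $R(m+s)=3$, it also gives $\omega_1+\omega_2\le m+s+\Delta$. The equality in \eqref{H} restates the definition of $\Delta$, and the inequality follows.
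\end{proof}

\begin{prop}\label{balls}
Every surgery in \textup{(A)--(F)} and \textup{(A$'$)} bounds.
\end{prop}

\begin{proof}
\emph{Cabling.} If $q=pn'\pm1$ and $n=p^2n'$, then $Y$ is rational homology cobordant to $S^3_{n'}(J)$ by \cite[Theorem 1.3]{GALL}. With \cite[Theorem 1.1]{GALL}, this gives (A) and (A$'$).

\emph{Seifert spaces.} By \cite{Gor}, $Y=S^3_{n/p^2}(J)$ if $\nu=\pm1$, and $Y=S^3_{q/p}(J)\#L(p,q)$ if $\nu=0$. Since $L(4,1)$ bounds, both tuples in (D) reduce to $S^3_{u^2/4}(J)$. For $(a,a+1,2a+1)$ and $(3,10,11)$ this is, up to orientation, $L(u^2,2u-1)$ or $L(121,36)$. These bound by \cite{Lis}.

If $cA-dB=1$, the $c^2A/B$-surgery on $T(c,d)$ has two complementary exceptional fibres of order $c$. Removing them gives a rational homology cobordism to the $A/B$-surgery on the unknot \cite{Lec}. Take
\[(c,d;A/B)=(4a+1,a;\tfrac14),\ (5,11;\tfrac94),\ (5,31;\tfrac{25}4),\ (7,3;\tfrac49),\ (19,3;\tfrac4{25}).\]
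The resulting lens spaces bound \cite{Lis}. This covers (D), apart from $(2,5,7)$, and the last two members of (E).

\emph{Handle slides.} Let $\nu=p-1$ and $T=T(p-1,p)$. With $x$ deleted and all signs reversed, our star is the usual plumbing for $S^3_{p^2}(T)$. So $-Y$ is an integral surgery on $C\#\overline J\subset S^3_{p^2}(T)$. Here $C$ is a meridian of $T$ if $q\equiv1$, and is the axis linking $T$ exactly $p-1$ times if $q\equiv-1\pmod p$. Changing the framing changes $q$ by a multiple of $p$.

Suppose that slides over $T$ turn $C$ into a copy of $J$ having linking number $m$ with $T$, where $m\equiv\pm1\pmod p$. Remove a slice disc for $J\#\overline J$ from the 0-handle of the trace of $T$. What remains is a rational homology ball whose boundary has first homology of order $m^2$. So $Y$ bounds for some $q$ with $|pq-\nu|=m^2$. Reducing modulo $p$, or modulo 4 if $p=2$, shows that $pq-\nu=m^2$. The following band sums provide the slides.
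\begin{itemize}
\item The trivial band sums of $T$ with a meridian give $T$, with $m=p^2\pm1$. This is (B).
\item A band sum with a meridian can also change a crossing. This turns $T(2,3)$ into $T(2,5)$ with $m=10$. It turns $T(3,4)$, the closure of $\sigma_1^3\sigma_2\sigma_1^3\sigma_2$, into $T(2,5)$ with $m=15$.
\item The axis is a push-off of a $(1,1)$-curve on the torus containing $T$, and this curve meets $T$ once. The two resolutions give $T(p,p+1)$ and $T(p-2,p-1)$, with $m=p^2\pm(p-1)$. This is (C).
\item For $p=3$, the knot $T$ and its axis form the closure of $\sigma_1^3\sigma_2\sigma_1^2\sigma_2$. Deleting one $\sigma_2$ gives $T(2,5)$, with $m=11$.
\item For $p=2$, the knot $T$ is trivial, and one slide turns the meridian into a curve of slope 3. This forms $T(2,6)$ with the next parallel of $T$. A second slide gives $T(2,5)$, with $m=7$.
\end{itemize}

\emph{Twisted doubles.} In (F) we have $\nu=a$, $q\equiv-a\pmod p$ and $4n=(p^2+\eta)^2$, with $\eta=\pm1$. Write $Y=E\cup E'$, where $E$ is the exterior of $J$, and let $M,L$ be the meridian and longitude of $J$. Both pieces are Seifert fibred over the disc. The exceptional fibres have types $(p,a),(a,1)$ in $E$, and $(p,q),(a,-1)$ in $E'$. Hence $E'\cong-E$.

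Up to signs, this diffeomorphism sends the fibre $apM+L$ to the fibre $qM+pL$, and $L$ to the rational longitude $nM+p^2L$. Its matrix on the boundary has determinant one, so it is
\[\pm\begin{pmatrix}-p^2-2\eta&n\\-4&p^2\end{pmatrix}.\]
A strong inversion lets us choose the sign so that the trace is 2. The matrix is then the $c$th power of a Dehn twist, with $c=1$ for $\eta=1$ and $c=4$ for $\eta=-1$. So $Y$ is a $\pm1/c$-surgery on a knot in $\partial(E\times I)$, and hence an integral surgery on a knot in $\partial(E\times I)\#L(c,\pm1)$. The latter manifold is the boundary of a rational homology $S^1\times D^3$. Since $b_1(Y)=0$, attaching the 2-handle gives a rational homology ball.
\end{proof}

\section{Existence of Lattice Embeddings}\label{latt}

From now on we assume that $Y$ bounds.

\subsection{The Slopes $pq$ and $pq+1$}

\begin{prop}\label{near}
Let $b=ka+1$ and $q\equiv\pm1\pmod p$. If $n=pq$, then $p=4$, $q=u^2$ and $S^3_{u^2/4}(J)$ bounds. If $n=pq+1$, then $K=T(3,7;3,65)$.
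\end{prop}

\begin{proof}
Let $n=pq$. The spin$^c$ structures that extend over the ball contain a coset of a subgroup of order $m$. It splits as a product, because $p$ and $q$ are coprime. So $d(L(p,q),\cdot)$ takes some value $\sqrt p$ times. For $q\equiv\pm1$ no value is taken more than twice. Thus $p=4$, and the first claim follows.

Let $n=pq+1$. Then $p\ge3$, as $n$ is a square. Put $A=\lfloor q/p\rfloor-ka^2\ge a$. Blow up the singular sphere in the trace until it is smooth of square zero, and surger it. This gives a definite filling whose lattice is the orthogonal complement of the multiplicity vector
\[((pa)^{[k]},p^{[A]},1^{[p+1]})\ \text{ if }q\equiv1,\qquad ((pa)^{[k]},p^{[A]},p-1,1^{[p]})\ \text{ if }q\equiv-1 .\]
Its rank is $k+A+p$. Call the basis vectors in the three repeated groups $h_i,e_i,f_i$, their sums $S_h,S_e,S_f$, and the extra one $z$. The lattice contains the 2-chains in each group, the vector $v=h_1-e_1-\dots-e_a$, and
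\begin{align*}
&u=e_A-f_1-\dots-f_p&&\text{if }q\equiv1,\\
&u=z-f_1-\dots-f_{p-1},\quad w=e_A-z-f_1&&\text{if }q\equiv-1.
\end{align*}
These vectors force the chains to be standard in an embedding in $\Z^{k+A+p}$. We keep the names of the basis vectors. The images of $u,v,w$ are then given by the same formulas without $z$, plus multiples of $S_h,S_e,S_f$. Let the multiples added to $v$ include $\kappa S_e+\lambda S_f$. When $A=2$ we work up to the symmetry $e_1\leftrightarrow-e_2$.

Suppose that $q\equiv1$. Counting basis vectors shows that $k=1$ and that there is no $h_1$. The norm of $v$ gives $\kappa(\kappa A-2a)+(p+1)\lambda^2=1$. If $u$ is unchanged, then $u\cdot v$ gives $\kappa=p\lambda$, which is impossible. Otherwise $u=e_A+\rho S_e+f_{p+1}$, with $\rho^2A+2\rho=p-1$. If $\lambda=0$, then $\kappa=1$ and $A=2a+1$, and we get $0=u\cdot v=1+\rho(a+1)$, which is false. If $\lambda\ne0$, then $\kappa=1$ and $A\ge a\ge p$, so $A=p+1$. This forces $\lambda^2=1$ and $2a=2p+1$, also false.

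Suppose that $q\equiv-1$. The $f$-part of $u$ is $-f_1-\dots-f_{p-1}$ or $f_p$. There are three options for $w$, and in each we use $u\cdot w=u\cdot v=0$.
\begin{enumerate}
\item $k=1$ and $w=e_A-f_1-h_1$. If $u=h_1-f_1-\dots-f_{p-1}$, the products of $v$ with $u$ and $w$ give $\kappa=p\lambda$ and $v\cdot h_1=(p-1)\lambda$, contradicting $|v|^2=a+1$. Otherwise $u=f_p+\rho(S_e+h_1)$ with $\rho\ne0$. Then $p>a+1$, so $\lambda=0$ and $v\cdot h_1=\kappa$. The norm of $v$ gives $\kappa=1$ and $A=2a$. But then $u\cdot v=\rho(a+1)\ne0$.
\item $p=3$ and $w=e_A+f_2+f_3$. Then $A=a=2$ and $u=f_3-S_e$. So $\lambda=2(\kappa-1)$ and $-1=v\cdot w=5(\kappa-1)$, which is impossible.
\item $A=3$ and $w=-e_1-e_2-f_1$. Then $u=f_p+\rho S_h$ and $p=1+k\rho^2$. If $a=2$, then $v\cdot w=0$ gives $\lambda=0$ and $\kappa=1$. The $h$-part of $v$ has square 2, so $k\ge2$. As $v\cdot S_h\equiv1\pmod k$, we get $u\cdot v\neq0$. Hence $a=3$. Now $v\cdot w=-1$ makes $\lambda$ odd, and $|v|^2=4$ leaves only $p=3$ and $k=2$.\qedhere
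\end{enumerate}
\end{proof}

\subsection{Slopes Below $pq$}

\begin{prop}\label{types}
Suppose that $\nu\ge12$, or that $\nu\ge1$ and $q\equiv\pm1\pmod p$. Then one of the following holds. In \textup{(ii)} and \textup{(iv)}, $\alpha$ and $\beta$ are positive integers, $\eta=\alpha-\beta=\pm1$, and $p$ divides $\alpha$ or $\beta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $q=pn'+1$ and $n=p^2n'$.
\item $p=\nu+1$, $m=\alpha+\nu\beta$ and $\omega=(\alpha^{[p]},\beta^{[\nu]},\nu\beta)$.
\item $(p,\nu)=(5,1)$, $m\equiv\pm2,\pm12\pmod{25}$ and $s<m/5$; or $(p,\nu)=(6,2)$, $m\equiv\pm2\pmod{18}$ and $s=0$.
\item $p=4\nu+1\ge49$, $m=\alpha/2+2\nu\beta$ and $\omega=(\alpha^{[\nu]},\beta^{[\nu]},\alpha/2,(\nu\beta)^{[4]})$.
\end{enumerate}
\end{prop}

The proof takes up the rest of this section. Let $\Lambda\subset\Z^N$ be spanned by all vertices except $x$, and let $\xi$ be a real unit vector orthogonal to it. By Riemenschneider's point rule, the legs of $\Lambda$ are, in some order,
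\[(2^{[\ell_0-1]},\ell_1+2,2^{[\ell_2-1]},\ell_3+2,\dots),\qquad(\ell_0+1,2^{[\ell_1-1]},\ell_2+2,2^{[\ell_3-1]},\dots).\]
Here the indices run up to $r$, and $\ell_0,\ell_r\ge2$. We write $u_i$ for the vertex whose weight involves $\ell_i$; the weight of $u_r$ is one less than displayed. The second leg represents the ordinary continued fraction $[\ell_0;\ell_1,\dots,\ell_r]=p/P$. Note that $r=0$ exactly when $q\equiv\pm1\pmod p$.

For $i\ge1$, let $C_i$ be the chain $2^{[\ell_i-1]}$. Let $C_0$ consist of the tail, the centre and $2^{[\ell_0-1]}$. The $u_i$ force these chains to be standard, unless $(p,\nu)$ is $(2,2)$ or $(3,1)$. The first pair satisfies (i), and for the second $n$ is not a square. So we may assume that $C_0$ consists of the consecutive differences of $f_\nu,\dots,f_1,e_1,\dots,e_{\ell_0}$.

The next lemma uses an inequality of Issa and McCoy \cite{IM}, together with its equality case.

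\begin{lem}\label{u0}
The part of $u_0$ in these coordinates is $-f_1-\dots-f_\nu$.
\end{lem}

\begin{proof}
The weight of $u_0$ allows only one alternative, $e_1+\dots+e_{\ell_0}$. In that case $e_1$ has non-zero product with the first vertex of both legs. Let $v_1,\dots,v_k$ be a leg of $\Lambda$, let $D_i$ be the determinant of its first $i$ vertices, and put $t_i=\sum_{j\le i}D_{j-1}v_j\cdot e_1$. By Gram--Schmidt, the projection of $e_1$ to this leg has square $\sum t_i^2/(D_{i-1}D_i)$.

If $t_i=0\ne t_{i-1}$, then $D_{i-1}$ divides $t_{i-1}$, and one term exceeds 1. So no $t_i$ vanishes, and the square is at least $\sum1/(D_{i-1}D_i)$, the reciprocal of the fraction of the leg. The two reciprocals add up to 1. Hence $e_1$ lies in the real span of the legs, and all $|t_i|=1$. The coefficient of $v_k$ in $e_1$ is then $\pm1/p$. So $e_1\cdot x=\pm1/p$, a contradiction.
\end{proof}

The class $\omega$ has a constant coordinate $\alpha$ on the $e_i$, and $\beta=\alpha\mp1$ on the $f_i$. Changing its sign if necessary, we take $\alpha,\beta\ge0$. If one leg avoids the $e_i$ and the other avoids the $f_i$, then $p$ divides $\alpha$ or $\beta$ by Proposition \ref{X}.

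\begin{proof}[Proof of Proposition \ref{types} for $r=0$]
There is one further basis vector $z$, and $u_0=-\sum f_i+dz$ with $d\ge0$ and $p=\nu+d^2$. If $d=0$, then $p$ divides $x\cdot u_0$, so $x$ is attached to the other leg. This means that $q\equiv1\pmod p$, and (i) holds.

If $d\ge1$, the $z$-coordinate of $\omega$ is $\nu\beta/d$. From $|\omega|^2=pq$ we get $q=\alpha^2+\nu\beta^2/d^2$ and $m=d\alpha+\nu\beta/d$. As $q>6p$, we have $\alpha\ge2$. The case $d=1$ is (ii). In general \eqref{H} reads
\[\alpha(d^2-3d)+\nu(\alpha+\beta-1-2\beta/d)+2=-2(s+\Delta).\]
This excludes $d\ge3$. For $d=2$ it says that $2(s+\Delta)=(2-\nu)(\alpha-1)$, so $\nu\le2$. Then $\beta$ is even because $q$ is an integer, and (iii) follows.
\end{proof}

Now let $r\ge1$ and $\nu\ge12$. Since $u_0$ has product $-1$ with the next vertex of its leg, it is not equal to $-\sum f_i$. So $\nu\le\ell_0\le p$, and therefore $m\ge p\sqrt{ab}\ge\sqrt6\,p$.

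Divide the basis into $r+2$ \textbf{blocks}: the supports $B_i$ of the non-empty chains $C_i$, and singletons. Let $S_B$ be the sum of a block $B$. Its \textbf{profile} is the vector $\pi_B=(S_B\cdot u_i)_i$. Its \textbf{cost} $c(B)$ is the sum of the squares of all coordinates of the $u_i$ in $B$. For $B\ne B_0$, its \textbf{defect} is $\delta(B)=|B|+2-c(B)$, lowered by one if $B=B_r$. The costs add up to the total weight of the $u_i$, so
\begin{equation}\label{defect}
\sum_{B\ne B_0}\delta(B)=c(B_0)+2-\ell_0 .
\end{equation}
Call a singleton of cost zero \textbf{free}; it has defect 3. For $i\ge1$, call $B_i$ \textbf{free} if the neighbours $u_{i\pm1}$ of $C_i$ each contribute 1 to its cost, no other $u_j$ contributes, and, when $i<r$, the two non-zero entries of its profile have opposite signs. It then has defect $\ell_i$.

\begin{lem}\label{count}
At most one block is free, and it has size at most $9$. If $\ell\ge4$ and no free block has size greater than $\ell$, the positive defects add up to at most $\ell+15$.
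\end{lem}

\begin{proof}
Project the $u_i$ to the span of the $S_B$, and order them as $\dots,u_4,u_2,u_0,u_1,u_3,\dots$. Their Gram matrix $Q$ is tridiagonal. The entry for $u_0,u_1$ is $-\nu/(\ell_0+\nu)$, and the entry for $u_{i-1},u_{i+1}$ is $-1/\ell_i$. The row sums at $u_0$, at $u_1$ and at the other $u_i$ are at least
\[\frac{\ell_0^2-\nu}{\ell_0+\nu}\ge1,\qquad \ell_1-\frac{\nu-1}{\ell_0+\nu}\ge\frac12,\qquad \ell_i\ge1 .\]
These bounds survive the deletion of the coordinates of any free blocks. So the $r+1$ vectors stay independent, and at most one of the $r+2$ blocks is free.

Suppose that a free block $B$ has size $\ell\ge10$. The projection of $S_B$ to $\Lambda$ has square $\rho=\pi_B^TQ^{-1}\pi_B\le3$, because $Q$ dominates the diagonal matrix of its row sums. Consider the norm $\sqrt\ell\,|v_B|+|v-v_B|$, where $v_B$ is the part of $v$ in $B$. Its value on $\xi$ is $\sqrt{\ell-\rho}+\sqrt{\rho/\ell}\ge\sqrt\ell$, and its value on $\omega$ is at most $\|\omega\|$. The projection of $\omega$ to $\Lambda$ is, up to sign, dual to the centre, and has square $\nu$. The remaining part of $\omega$ is thus $\pm m\xi$. So
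\[m\sqrt\ell-\sqrt{(\ell+1)\nu}\le\|\omega\|<3m+\nu .\]
This gives $m<13\nu$, whereas $m\ge\sqrt6\,p\ge\sqrt6\,\ell_0\ell>24\nu$.

Next, a neighbour of $C_i$ contributes $1$, $\ell_i-1$ or at least $\ell_i+3$ to $c(B_i)$. Any other $u_j$ contributes $0$ or at least $\ell_i$. So a block of positive defect that is not free is of one of two kinds. Either its profile is non-zero of constant sign and $\delta\le2$, or its profile is a \textbf{dipole}, meaning that it has just two non-zero entries and these are opposite, and $\delta=1$. A free $B_i$ also has one of these two kinds of profile. It suffices to show that at most 2 blocks have the first kind and at most 12 the second.

Distinct blocks are orthogonal, so
\[\pi_B^TQ^{-1}\pi_{B'}=-(S_B\cdot\xi)(S_{B'}\cdot\xi).\]
Number the positions along the path. Then $Q^{-1}_{ij}=\phi_i\psi_j$ for $i\le j$, where $\phi$ and $\psi$ are positive solutions of the recurrence defined by $Q$. Since the row sums are positive, the numbers $|Q_{i,i+1}|(\phi_{i+1}-\phi_i)$ are positive and strictly increasing, and the numbers $|Q_{i,i+1}|(\psi_i-\psi_{i+1})$ are positive and strictly decreasing. In particular $Q^{-1}$ has positive entries. Three real numbers cannot have pairwise negative products, so there are at most two profiles of constant sign.

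Rescale each dipole to have $1$ at $i$ and $-1$ at $j>i$, and identify it with the interval $I=[i,j]$. The products of distinct dipoles then have the form $g_{II'}=-t_It_{I'}$. The image of the dipole under $Q^{-1}$ strictly decreases on $I$ and strictly increases on either side of $I$. Hence nested intervals have $g>0$, and intervals with no common edge have $g<0$.

There are no four pairwise edge-disjoint intervals. Indeed, numbering them from left to right, $g_{12}g_{34}=g_{13}g_{24}$ would make $(\phi_j-\phi_i)/(\psi_i-\psi_j)$ the same for the middle two. Nor are there four intervals with a common edge whose $t_I$ are all $\ge0$, or all $\le0$. No two of them would be nested, so $i_1<\dots<i_4<j_1<\dots<j_4$. Then $g_{12}>g_{13}$ and $g_{34}>g_{24}$, which give both $|t_2|<|t_3|$ and $|t_3|<|t_2|$.

Given two edge-disjoint pairs, the left member of one is edge-disjoint from the right member of the other. So all members of such pairs have non-zero $t_I$ of one sign, say positive. The intervals with $t_I\le0$ then have a common edge, so there are at most 3 of them. Three suitably chosen edges meet all the others, so there are at most 9 of those.
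\end{proof}

\begin{lem}\label{dual}
Let a chain with weights $\ge2$ be embedded in a standard lattice of the same rank. Let $y$ be dual to its first vertex, and let $t=|y|^2$. If $t>1/4$, then $\|y\|\ge\max(1,3t/2)$.
\end{lem}

\begin{proof}
The first vertex has weight $\lceil1/t\rceil\le4$. It is not twice a basis vector, since it would then have no neighbour and $t=1/4$. So $\|y\|\ge1$. If $t>2/3$, the chain begins with $2^{[k]}$, where $k+2>1/(1-t)$. If this part is not standard, $y$ has three coordinates $\pm1/2$. Otherwise $y$ has coordinates $1-c,(-c)^{[k]}$, with $c\ge1-\sqrt t\ge(1-t)/2$. Then $\|y\|\ge1+(k-1)c\ge3t/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{types} for $r\ge1$]
Either $u_1$ meets $B_0$ only in $e_{\ell_0}$ and no later $u_i$ meets $B_0$, or $c(B_0)\ge\ell_0+2\nu-1$. In the second case \eqref{defect} is at least 25, contradicting Lemma \ref{count}. So the first case holds, and $p$ divides $\alpha$ or $\beta$.

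Delete $C_0$ and the coordinates of $B_0$. This leaves two chains, beginning at $u_1$ and $u_0$, embedded in full rank. Their determinants $P$ and $D=p-\nu P$ are coprime. Hence the chains use disjoint sets of basis vectors, and $P$ and $D$ are squares. Let $z$ and $y$ be dual to their first vertices, and put $\theta=|y|=\sqrt{P/D}$. Then $\ell_0-\nu+|z|^2=\theta^{-2}$, and
\[\omega=\alpha\sum e_i+\beta\sum f_i-\alpha z+\nu\beta y,\qquad m=\alpha/\theta+\nu\beta\theta .\]
From $\sqrt6\,p\le m\le(\beta+1)p/\sqrt{PD}$ we get $\beta\ge\sqrt{6PD}-1$. Put $Z=\ell_0-\nu+\|z\|$, so that $Z\ge\max(\theta^{-1},\theta^{-2})$. Put $G_3=3\theta-\|y\|$ and $G_5=5\theta-\|y\|-2|y_1|-2|y_2|$, for any two coordinates $y_1,y_2$. Then \eqref{H} gives
\begin{equation}\label{G}
\nu\beta\,G_h>\nu(\alpha+\beta-1)-\alpha(h/\theta-Z)\qquad(h=3,5).
\end{equation}

If $D=1$, then $r=1$, $\ell_0=\nu$ and $y=(1^{[P]})$, so $G_3=3\theta-\theta^2$. Now \eqref{G} forces $\theta=2$, which is (iv).

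Suppose that $D>1$. Then $\beta\ge14$, and $\beta\ge24$ unless $\{P,D\}=\{4,9\}$. By \eqref{G}, we have $G_h>(1-1/\beta)(2-c/12)$ whenever $h/\theta-Z\le c$ and $0\le c\le12$.

If $\ell_0>\nu$, take $c=9/4$ to get $G_3>1.6$. But $G_3\le1$ if $\theta\le1/2$, and otherwise $G_3\le3/2$ by Lemma \ref{dual}.

So $\ell_0=\nu$, and the chain at $u_0$ begins with weight 1. Blowing down $\ell_1$ times gives $y=(1^{[\ell_1]},y')$, where $y'$ is as in Lemma \ref{dual} for the chain beginning at $u_2$. Put $t=|y'|^2\in(0,1)$ and $\lambda=\|y'\|\ge\sqrt t$. Then $\theta^2=\ell_1+t$, and we may take $c=(h-1)/\theta$.

If $\ell_1\le4$, then also $\lambda\ge1/4$. Indeed, the $\ell_1$ blown-down coordinates form a block to which the independence argument of Lemma \ref{count} applies, even if $\ell_1=1$. So no other block is free, and the positive defects add up to at most 19. Since \eqref{defect} equals 3, every defect is at least $-16$. So no coordinate of $u_2$ exceeds 4 in absolute value, and $u_2\cdot y'=\pm1$ gives the claim. Each of the remaining cases is now contradictory.
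\begin{itemize}
\item If $\ell_1\ge4$, then $G_3>1.83$. But $G_3\le2+\frac34t-\max(\frac14,\sqrt t)<1.8$ for $\ell_1=4$, and $G_3\le3\sqrt5-5$ for $\ell_1\ge5$.
\item If $\ell_1=2$ or $3$, then $G_5>1.63$. But two coordinates equal to 1 give $G_5\le5\sqrt{3+t}-7-\lambda\le1.661+1.444t-\lambda<1.63$, using Lemma \ref{dual} when $t>1/4$.
\item If $\ell_1=1$ and $t\le1/25$, then $P\ge(\sqrt D+1)^2$ gives $D>2500$, so $G_3>1.83$. But $G_3\le\frac74+\frac32t\le1.81$.
\item If $\ell_1=1$ and $t>1/25$, then $G_5>1.59$. But $y'$ has a coordinate of size at least $t/\lambda$, which gives $G_5\le5\sqrt{1+t}-3-2\sqrt{2t}<1.54$.\qedhere
\end{itemize}
\end{proof}

\section{Determining the Companion}\label{comp}

In cases (ii) and (iv) of Proposition \ref{types}, put $s'=s-\frac12(1-\eta)\nu$. In case (ii) we have $m=p\beta+\eta$ and $q=\beta m+\eta\alpha$, and \eqref{H} gives $s'+\Delta=\alpha-1$. Let $l\in\{2,3\}$ be less than $p$ and $\beta$, and apply Lemma \ref{sample} with $h=2l\beta+(2l+3)\eta$. Then $w=l\nu\beta+s'<q$. The fractional parts are distinct multiples of $1/p$, so $R_J(w/p)\ge\frac12l(l+1)+1-l/p$. At most $\frac12l(l+1)$ of the $\gamma_i$ are less than $la$. Hence, in case (ii),
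\begin{equation}\label{upper}
lpa\le l\nu\beta+s' .
\end{equation}

\begin{prop}\label{ii}
In case \textup{(ii)} with $p\ge5$, the surgery belongs to \textup{(B)} or \textup{(C)}.
\end{prop}

\begin{proof}
Let $tp$ be the one of $\alpha,\beta$ that is divisible by $p$. Consider the even integer $E=(a-1)(b-1)-(\beta-1)(\beta-2)$. By \eqref{s}, $pE=2(s+\beta-p)$ if $\eta=1$, and $pE=-2\Delta$ if $\eta=-1$. Since $s,\Delta\ge0$, there is an integer $0\le\tau\le t$ such that
\begin{align*}
\eta=1:&\quad E=2(t+\tau-1),\quad s=p\tau+tp-\beta,\\
\eta=-1:&\quad E=2(\tau-t),\quad s=p\tau+p-3+\beta-tp .
\end{align*}
Lemma \ref{ineq} gives $pa\ge\nu\beta-\Delta$. Hence $2pa-m-s\ge\nu\beta-\alpha-2(s+\Delta)>0$, and \eqref{sdp} shows that $\gamma_2=b$ and $\gamma_3=2a$. The same lemma now gives $2pa\ge2\nu\beta-\Delta$, so
\[3pa-2m-s\ge\nu\beta-2\alpha-\tfrac32(s+\Delta)+\tfrac12s>0 .\]
The term $\frac12s$ matters only when $\nu=\beta=4$, and then $s\ge1$. As $2m+s<q$ and $R(2m+s)=6$, it follows that $2pb\le2m+s$. Together with \eqref{upper} for $l=3$, this yields
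\[a\le\beta-t+\lfloor\tau/3\rfloor,\qquad b\le\beta+\lfloor\tau/2\rfloor .\]
So $a+b\le2\beta-1$. If the inequality were strict, we would have $E\le1-\beta<-2t$. Hence $a+b=2\beta-1$.

If $t\ge2$, then $a\le\beta-2$, so $E<0$ and $\tau\le t-1$. But then $2\beta-a-b\ge t-\frac56(t-1)>1$. So $t=1$ and $(a,b)=(\beta-1,\beta)$. The case $\beta=p$ is (B), and the case $\alpha=p$ is (C).
\end{proof}

\begin{prop}\label{iv}
In case \textup{(iv)}, the surgery belongs to \textup{(F)}.
\end{prop}

\begin{proof}
Put $A=\alpha/2\in\Z$. Then $2m=p\beta+\eta$, $q=A^2+\nu\beta^2\equiv\pm\nu\pmod p$ and $s'+\Delta=A-1$. Since $\beta$ is odd, we have $\beta=p$, or $A=p$, or $\beta\ge3p$. In all cases $s+\Delta\le A+\nu-1\le\beta$.

Apply Lemma \ref{sample} twice. With $l=1$ and $h=\beta+4\eta$, we get $w=\nu\beta+s'$ and $R_J(w/p)>1$. With $l=8$ and $h=8\beta+11\eta$, we get $w=8\nu\beta+s'$. Any four consecutive fractional parts differ pairwise by at least $\nu/p$, so the eight add up to at least $12\nu/p$. This gives $R_J(w/p)\ge13-12/p>12$. Together with Lemma \ref{ineq} and \eqref{sdp}, we obtain
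\begin{gather*}
\nu\beta-\Delta\le pa\le\nu\beta+s',\qquad p\gamma_4\ge4\nu\beta-\Delta,\qquad p\gamma_5\le2m+s,\\
p\gamma_{12}\le8\nu\beta+A,\qquad p\gamma_{14}\le4m+s .
\end{gather*}
The first line shows that $3a<\gamma_4\le4a$ and $\gamma_5<5a$, so $\gamma_4\le b\le\gamma_5$. It follows that $7/2<b/a<9/2$, and therefore $\{\gamma_{12},\gamma_{14}\}=\{8a,2b\}$.

If $\beta=p$, then $s+\Delta\le3\nu$, and the first line gives $a=\nu$ and $4\nu\le b\le p$. So $b=p$, which is (F).

Otherwise, \eqref{s} and the lower bounds on $a$ and $b$ give
\[pab=pF+pa+pb\ge\nu\beta^2+A^2-\nu\beta-5A-3\nu .\]
We compare this with $16ab=\gamma_{12}\gamma_{14}$. If $A=p$, the even number $\gamma_{14}$ is at most $2\beta$, so $pab\le\nu\beta^2+A\beta/8$. This forces $p<26$, whereas $p\ge49$. If $\beta\ge3p$, then $A\ge6\nu+1\ge73$ and $pab\le\nu\beta^2+(2A+\nu+1)\beta/8$. This forces $A<48$, again a contradiction.
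\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
The listed surgeries bound by Proposition \ref{balls}. Conversely, apply Proposition \ref{types}. Case (i) gives (A$'$), by the cobordism of \cite[Theorem 1.3]{GALL}. Since $\nu\ge4$, case (iii) does not occur, and Propositions \ref{ii} and \ref{iv} cover the rest.
\end{proof}

\begin{prop}\label{small}
Let $b=ka+1$. In case \textup{(iii)}, and in case \textup{(ii)} with $p\le4$, the surgery belongs to one of \textup{(B)--(E)}.
\end{prop}

\begin{proof}
In case (ii), $m\equiv\pm1$ or $\pm(p-1)\pmod{p^2}$. Call $(p,m)$ \emph{allowed} if it satisfies this or the conditions in (iii). Put $\mu=m/p$. Algebraicity and \eqref{s} give
\begin{equation}\label{mu}
\mu^2>ab,\qquad 0\le\frac{2s}p=F+3\mu-\mu^2+\frac{\nu-1}p-\frac\nu{p^2}\le F+3\mu-\mu^2+\frac5{16}.
\end{equation}
Hence $a+b<3\sqrt{ab}+\frac5{16}$, which excludes $k\ge7$.

\emph{The case $k=1$.} The allowed solutions of \eqref{mu} with $\mu>a+1$ are $(a,p,m)=(2,3,10)$, $(2,4,13)$, $(3,4,17)$ and $(2,6,20)$. The first three lie in (B) or (C). Otherwise $\mu=a+1-\varphi$ with $\varphi\in\{\frac12,\frac13,\frac14,\frac25\}$. For $p=2$ we are in (D). For $p=5$ and $p=6$ we find $s=2a+1$ and $s=2a+2$, which are not allowed. For $p=3,4$ we have $\eta=-1$ and $\beta=a+1$. Then \eqref{upper} with $l=2$ gives $\beta\le2p-2$. So $\beta$ is $p$ or $p+1$, and we are in (B) or (C).

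\emph{The case $k=4$.} Here $\mu=2a+\varphi$, with $\varphi$ in the same set. For $p=2$ we are in (D). Otherwise $s/p=a(1-2\varphi)$, which excludes $p=6$. For $p=3,4,5$, equations \eqref{layers} and \eqref{sdp} with $j=2a+i$ give
\[R_J\big(a(2i+1-4\varphi)+i\varphi-1/p\big)=\tfrac12i(i+3)\qquad(i=1,2).\]
For $p=4$ and $i=1$ the left side is $R_J(2a)=3$. For $p=3,5$ and $i=2$ the argument is less than $4a$, so the left side is at most 4. Both are contradictions.

\emph{The cases $k=2,3,5,6$.} For $a\ge4$, comparing two values of $j$ in \eqref{sdp} bounds $\mu$:
\begin{align*}
k=2:&\quad\mu<\gamma_{15}-\gamma_9=a+3,& k=3:&\quad2\mu<\gamma_{21}-\gamma_9=3a+3,\\
k=5:&\quad\mu<\gamma_{10}-\gamma_5=2a+1,& k=6:&\quad\mu<\gamma_{55}-\gamma_{44}=2a+3.
\end{align*}
Since $\mu^2>ab$, we get $a\le6,5,3,6$ respectively. The table lists every allowed $m/p$ that satisfies these bounds and \eqref{mu}. A number in brackets is a value of $j$ at which \eqref{sdp} fails.
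\[\begin{array}{c|l@{\qquad}c|l}
(2,5)&\frac72,\ \frac{10}3,\ \frac{11}3,\ \frac{15}4,\ \frac{13}4\,[3]&(3,10)&\frac{11}2,\ \frac{17}3\,[7]\\[3pt]
(3,7)&\frac{19}4\,[6],\ \frac{23}5\,[9]&(4,13)&\frac{29}4\,[7],\ \frac{37}5\,[3]\\[3pt]
(4,9)&\frac{13}2\,[1],\ \frac{19}3\,[1]&(2,11)&\frac{19}4\,[6]\\[3pt]
(5,11)&\frac{15}2,\ \frac{31}4\,[1],\ \frac{38}5\,[1]&(3,19)&\frac{38}5\\[3pt]
(2,7)&\frac{17}4,\ \frac{15}4\,[4]&(5,31)&\frac{25}2
\end{array}\]
The entries without brackets lie in (D) or (E), except for $\frac{17}4$.

Only $(2,7;4,73;289)$ and $(2,3;6,67;400)$ remain. Take $\zeta=e^{10\pi i/17}$ and $\zeta=e^{14\pi i/20}$ respectively. The order of $\zeta$ divides neither $pq$ nor $pab$, so $\zeta$ is not a root of the Alexander polynomial. By \cite{Lit}, $\sigma_K(\zeta)=\sigma_{T(p,q)}(\zeta)+\sigma_J(\zeta^p)$. This is $-114-2$ in the first case and $-178+0$ in the second. The number in Proposition \ref{cg} is then $-116+120-1=3$ or $-178+182-1=3$, so neither surgery bounds.
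\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed surgeries bound by Proposition \ref{balls}. Conversely, suppose that $Y$ bounds. For $n\ge pq+2$, the main theorem of \cite{Lok} gives the second half of (A).

For $n<pq$, apply Proposition \ref{types}. Cases (ii) and (iii) are covered by Propositions \ref{ii} and \ref{small}, and (iv) has $q\not\equiv\pm1\pmod p$. In case (i), $S^3_{n'}(J)$ bounds and $n'\ge ab$. The triples of \cite[Theorem 1.1]{GALL} with $n'\ge ab$ and $b\equiv1\pmod a$ are those in (A).

Proposition \ref{near} settles $n=pq+1$. For $n=pq$, it shows that $(p,q)=(4,u^2)$ and that the $u^2$-surgery on the algebraic knot $T(a,b;2,\frac{u^2+1}2)$ bounds. That surgery has $\nu=1$, so Proposition \ref{small} places $(a,b,u)$ in (D).
\end{proof}

\end{document}
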